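\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Scalar curvature rigidity of Ricci shrinkers]{A short proof of scalar curvature rigidity for Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ou and Wu that a complete noncompact $n$-dimensional Ricci shrinker with scalar curvature at least $(n-1)/2$ is a finite quotient of an Einstein cylinder. The proof applies the minimum principle to one function built from the potential, and involves no volume or integral estimates. It needs the curvature bound only outside a compact set.
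\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The scalar curvature of a noncompact Ricci shrinker cannot be large everywhere, and the extremal examples are cylinders over compact Einstein manifolds. The purpose of this note is to deduce the sharp form of this statement from the Bochner formula and the growth of the potential.

By a \emph{shrinker} we mean a connected, complete Riemannian manifold $(M^n,g)$ without boundary, $n\ge2$, together with a smooth function $f$ such that
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\frac12g,\qquad R+|\nabla f|^2=f.
\end{equation}
Here $R$ is the scalar curvature. The first equation implies that $R+|\nabla f|^2-f$ is constant \cite{Hamilton}, so the second only fixes the additive constant in $f$. We do not assume that $M$ is orientable.

Pigola, Rimoldi and Setti \cite{PRS} showed that a shrinker with $R\ge n/2$ is compact and Einstein. On a noncompact shrinker, Zhang's upper bound for volume growth \cite{Zhang} and the linear lower bound of Munteanu and Wang \cite{MWanalysis} together give $\inf_MR\le(n-1)/2$. The shrinkers with $R\equiv(n-1)/2$ were classified by Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FLGR}. Recently, Ou and Wu \cite[Theorem 1.1]{OW} proved that these are the only noncompact shrinkers with $R\ge(n-1)/2$ on $M$. We reprove their theorem in the following slightly stronger form.

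\begin{theorem}\label{thm:main}
Suppose that $(M^n,g,f)$, $n\ge2$, is a noncompact shrinker and that
\[
R\ge\frac{n-1}{2}
\]
on $M$, or merely outside a compact subset of $M$. Then
\[
R\equiv\frac{n-1}{2}.
\]
Moreover, $n\ge3$, and there is a compact manifold $(N^{n-1},g_N)$ with $\Ric_{g_N}=\frac12g_N$ such that $(M,g)$ is a finite quotient of $(N\times\mathbb R,g_N+ds^2)$.
\end{theorem}

The compactness criterion \cite[Corollary 1.1]{OW} extends in the same way.

\begin{corollary}\label{cor:compact}
A shrinker $(M^n,g,f)$ with $R>(n-1)/2$ outside a compact set is compact.
\end{corollary}

Put $\delta=(n-1)/2$. The proof in \cite{OW} shows that $R-\delta$, unless it vanishes, is at least $\varepsilon/\log(f-\delta)$ near infinity. It contradicts this with a weighted integral estimate, derived from the coarea formula, and the linear lower bound for volume growth. We work instead with
\[
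w=\sqrt{f-\delta}-|\nabla f|,
\]
which has the same sign as $R-\delta$. Near infinity $w$ is superharmonic for the weighted Laplacian, so if it is positive there, it is bounded away from zero. But then $2\sqrt{f-\delta}$ falls behind the distance function by an unbounded amount, which the potential estimate of Cao and Zhou \cite{CZ} forbids. Thus neither a logarithmic barrier nor any information on volume is needed. Apart from textbook facts, we quote only the Cao--Zhou estimate and the analyticity of solitons, both of which are also used in \cite{OW}.

Several devices come from earlier work. Exterior minimum principles were used to bound the curvature of a shrinker from below by Chow, Lu and Yang \cite{CLY}, and to prove compactness by Munteanu and Wang \cite{MWcompact}. Our last step, which combines the strong minimum principle with analyticity, is that of \cite[Lemma 4.1]{OW}; Petersen and Wylie \cite{PW} used analyticity in a similar way. The treatment of critical points of $f$ follows \cite[Lemma 4.2]{OW}, and the perturbation by $\varepsilon f$ appears in \cite[Section 6]{OW}. The simplification lies in the choice of $w$ and in its comparison with the distance function.

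Section~\ref{sec:prelim} collects the standard facts we need, including a proof of the constant scalar curvature case. In Section~\ref{sec:w} we compute the weighted Laplacian of $w$, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\delta=(n-1)/2$ and $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. The letter $C$ stands for various constants.

\subsection{Basic identities}

Tracing the first equation in \eqref{eq:soliton} and using the second, we find
\begin{equation}\label{eq:trace}
\Delta f=\frac n2-R,\qquad \Delta_ff=\frac n2-f.
\end{equation}
The weighted Bochner formula
\[
\frac12\Delta_f|\nabla f|^2=|\nabla^2f|^2+\langle\nabla f,\nabla\Delta_ff\rangle+(\Ric+\nabla^2f)(\nabla f,\nabla f)
\]
therefore reads
\begin{equation}\label{eq:bochner}
\frac12\Delta_f|\nabla f|^2=|\nabla^2f|^2-\frac12|\nabla f|^2.
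\end{equation}

\subsection{Growth of the potential and analyticity}

Our first quoted result is the lower bound in \cite[Theorem 1.1]{CZ}. It holds without curvature assumptions.

\begin{lemma}[Cao--Zhou]\label{lem:CZ}
For each point $p$ of a noncompact shrinker $(M^n,g,f)$ there is a constant $C$ such that
\[
f(x)\ge\frac14\bigl(d(p,x)-C\bigr)^2\qquad\text{whenever }d(p,x)\ge C.
\]
\end{lemma}

In particular, the sets $\{f\le t\}$ are compact, and the level set $\{f=t\}$ is nonempty for all large $t$.

The second quoted result is the real analyticity of Ricci solitons; see \cite{Ivey} and \cite[Corollary 1.3]{Kotschwar}.

\begin{lemma}\label{lem:analytic}
The metric of a shrinker is real analytic in geodesic normal coordinates. Hence if $R$ is constant on a nonempty open set, it is constant on $M$.
\end{lemma}

\subsection{Constant scalar curvature}

The geometric part of Theorem~\ref{thm:main} is due to Fern\'andez-L\'opez and Garc\'ia-R\'io \cite[Theorem 10]{FLGR}. We include a proof for completeness.

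\begin{proposition}\label{prop:constant}
If a shrinker $(M^n,g,f)$ has $R\equiv\delta$, then $n\ge3$ and $(M,g)$ is a finite quotient of $(N^{n-1}\times\mathbb R,g_N+ds^2)$, with $N$ compact and $\Ric_{g_N}=\frac12g_N$.
\end{proposition}

\begin{proof}
Here $\Delta f=1/2$, so the open set $\{\nabla f\ne0\}$ is dense. On this set let $\nu=\nabla f/|\nabla f|$. Differentiating $|\nabla f|^2=f-\delta$ gives $\nabla_\nu\nabla f=\nabla|\nabla f|=\nu/2$, while \eqref{eq:trace} and \eqref{eq:bochner} give $|\nabla^2f|^2=1/4$. All other eigenvalues of the Hessian must then vanish, so $\nabla^2f=\frac12\nu\otimes\nu$. Differentiating $\nabla f=|\nabla f|\nu$ now shows that $\nabla\nu=0$. By density, $2\nabla^2f$ is a parallel orthogonal projection of rank one on all of $M$.

By de Rham's theorem, the universal cover is a product $N\times\mathbb R$ on which the lifted potential satisfies $\nabla^2\tilde f=\frac12ds^2$. Then \eqref{eq:soliton} gives $\Ric_{g_N}=\frac12g_N$. So $\dim N\ge2$, and $N$ is compact by Myers' theorem. Since $\tilde f-s^2/4$ has zero Hessian and $N$ is compact, it is an affine function of $s$. Thus $\tilde f$ has compact level sets. Each fibre of the covering is a closed discrete subset of one of them, and is therefore finite.
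\end{proof}

\section{A weighted superharmonic function}\label{sec:w}

On $\{f>\delta\}$ define
\[
\phi=\sqrt{f-\delta},\qquad w=\phi-|\nabla f|.
\]
The function $w$ is continuous, and it is smooth where $\nabla f\ne0$. By \eqref{eq:soliton},
\begin{equation}\label{eq:sign}
w\,(\phi+|\nabla f|)=\phi^2-|\nabla f|^2=R-\delta,
\end{equation}
so $w$ and $R-\delta$ have the same sign and the same zeros. The next lemma rests on the fact that $|\nabla f|$ is a subsolution of $\Delta_f+\frac12$, while $\phi$ is a solution up to an error controlled by $w$.

\begin{lemma}\label{lem:super}
On any shrinker $(M^n,g,f)$, we have $\Delta_fw\le0$ at each point where
\[
f\ge\delta+1,\qquad R\ge\delta,\qquad\nabla f\ne0.
\]
\end{lemma}

\begin{proof}
The left side of \eqref{eq:bochner} equals $|\nabla f|\,\Delta_f|\nabla f|+\bigl|\nabla|\nabla f|\bigr|^2$. Kato's inequality $\bigl|\nabla|\nabla f|\bigr|\le|\nabla^2f|$ therefore gives
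\begin{equation}\label{eq:kato}
\Delta_f|\nabla f|\ge-\frac12|\nabla f|.
\end{equation}
Since $\delta=(n-1)/2$, equation \eqref{eq:trace} says that $\Delta_ff=\frac12-\phi^2$. By the chain rule,
\begin{equation}\label{eq:phi}
\Delta_f\phi=\frac{\Delta_ff}{2\phi}-\frac{|\nabla f|^2}{4\phi^3}
=-\frac\phi2+\frac{\phi^2-|\nabla f|^2}{4\phi^3}.
\end{equation}
Subtract \eqref{eq:kato} from \eqref{eq:phi} and use $\phi^2-|\nabla f|^2=2\phi w-w^2\le2\phi w$ to get
\[
\Delta_fw\le-\frac w2\Bigl(1-\frac1{\phi^2}\Bigr).
\]
The right side is nonpositive, because $\phi\ge1$ and $w\ge0$ at the point in question.
\end{proof}

\section{The minimum principle and the rigidity theorem}\label{sec:proof}

In this section $(M^n,g,f)$ satisfies the hypotheses of Theorem~\ref{thm:main}. By Lemma~\ref{lem:CZ}, we can fix $t>\delta+1$ so large that the compact set $\{f=t\}$ is nonempty and $R\ge\delta$ on a neighborhood of $E=\{f\ge t\}$. Set
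\[
m=\min_{\{f=t\}}w,\qquad\text{so that}\qquad 0\le m\le\sqrt{t-\delta}.
\]
We first extend the lower bound $m$ from the level set to the whole exterior region.

\begin{lemma}\label{lem:min}
We have $w\ge m$ on $E$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Since $w\ge0$ on $E$ and $f$ has compact sublevel sets, $w+\varepsilon f$ attains its minimum over $E$ at some point $x$. If $f(x)>t$ and $\nabla f(x)\ne0$, then Lemma~\ref{lem:super} and \eqref{eq:trace} give
\[
0\le\Delta_f(w+\varepsilon f)(x)\le\varepsilon\Bigl(\frac n2-f(x)\Bigr)<0,
\]
which is absurd. So either $f(x)=t$, or $\nabla f(x)=0$ and $w(x)=\phi(x)\ge\sqrt{t-\delta}$. In both cases $w(x)\ge m$. Hence $w+\varepsilon f\ge m$ on $E$, and we let $\varepsilon\to0$.
\end{proof}

A positive lower bound for $w$ would make the potential grow too slowly.

\begin{lemma}\label{lem:zero}
We have $m=0$.
\end{lemma}

\begin{proof}
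On $E$, Lemma~\ref{lem:min} gives $|\nabla\phi|=|\nabla f|/(2\phi)\le\frac12(1-m/\phi)$, and so
\[
|\nabla(\phi+m\log\phi)|\le\frac12\Bigl(1+\frac m\phi\Bigr)\Bigl(1-\frac m\phi\Bigr)\le\frac12.
\]
Let $\gamma:[0,\infty)\to M$ be a unit speed ray, so that $d(\gamma(0),\gamma(s))=s$. It eventually stays in $E$. Integrating the gradient bound along $\gamma$, we obtain for large $s$
\[
\phi(\gamma(s))+m\log\phi(\gamma(s))\le\frac s2+C.
\]
On the other hand, $\phi\ge\sqrt f-\sqrt\delta$, so Lemma~\ref{lem:CZ} gives
\[
\phi(\gamma(s))\ge\frac s2-C.
\]
Thus $m\log\phi(\gamma(s))$ is bounded above while $\phi(\gamma(s))\to\infty$. This forces $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:zero}, $w$ vanishes at some point $x_0$ with $f(x_0)=t$. There $|\nabla f|=\phi>1$. On a small ball around $x_0$, the function $w$ is therefore smooth and nonnegative, and $\Delta_fw\le0$ by Lemma~\ref{lem:super}. By the strong minimum principle, $w=0$ on this ball, that is, $R=\delta$ there by \eqref{eq:sign}. Lemma~\ref{lem:analytic} gives $R\equiv\delta$ on $M$, and Proposition~\ref{prop:constant} gives the remaining assertions.
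\end{proof}

Corollary~\ref{cor:compact} follows at once, since a noncompact shrinker satisfying its hypothesis would have $R\equiv\delta$.

\begin{thebibliography}{99}

\bibitem{CZ}
H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem{CLY}
B. Chow, P. Lu and B. Yang, \emph{A lower bound for the scalar curvature of noncompact nonflat Ricci shrinkers}, arXiv:1102.0548.

\bibitem{FLGR}
M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{144} (2016), 369--378.

\bibitem{Hamilton}
R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem{Ivey}
T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. \textbf{91} (1996), 151--162.

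\bibitem{Kotschwar}
B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. \textbf{45} (2013), 153--158.

\bibitem{MWanalysis}
O. Munteanu and J. Wang, \emph{Analysis of weighted Laplacian and applications to Ricci solitons}, Comm. Anal. Geom. \textbf{20} (2012), 55--94.

\bibitem{MWcompact}
O. Munteanu and J. Wang, \emph{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. \textbf{106} (2017), 499--505.

\bibitem{OW}
J. Ou and G. Wu, \emph{Scalar curvature bounds and rigidity of Ricci shrinkers}, arXiv:2611.07381.

\bibitem{PW}
P. Petersen and W. Wylie, \emph{On gradient Ricci solitons with symmetry}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2085--2092.

\bibitem{PRS}
S. Pigola, M. Rimoldi and A. G. Setti, \emph{Remarks on non-compact gradient Ricci solitons}, Math. Z. \textbf{268} (2011), 777--790.

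\bibitem{Zhang}
S. Zhang, \emph{On a sharp volume estimate for gradient Ricci solitons with scalar curvature bounded below}, Acta Math. Sin. (Engl. Ser.) \textbf{27} (2011), 871--882.

\end{thebibliography}
\end{document}
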